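\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\rn}[1]{\|#1\|_{\square}}
\allowdisplaybreaks

\title{\bf Long Subsequences of Quasirandom Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cooper showed that a permutation of length $n$ with discrepancy $\epsilon n=o(n)$ contains about the expected number of copies of each pattern of a fixed length $m$. We determine the optimal dependence of this statement on $m$ and $\epsilon$. The order-type of a random subsequence of length $m$ is within $O(m^2\epsilon)$ of uniform in total variation. If $m^3\epsilon\le1$, each individual order-type is counted with relative error $O(m^3\epsilon)$. An explicit construction attains both bounds up to absolute constants, for all $m$ at once and for every possible order of magnitude of the discrepancy. Thus discrepancy controls almost all patterns up to length $\epsilon^{-1/2}$, and all patterns up to length $\epsilon^{-1/3}$.
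\end{abstract}

\section{Introduction}

Since the work of Chung, Graham and Wilson \cite{CGW}, many kinds of combinatorial objects have been given a theory of quasirandomness, that is, a list of random-like properties any one of which implies the others. The theory for permutations is due to Cooper \cite{Co}. His main theorem says that $\sigma\in S_n$ has discrepancy $D(\sigma)=o(n)$ if and only if its restriction to every rectangle contains all patterns of length $m$ about equally often. The proof is quantitative: when $D(\sigma)\le\epsilon n$, the error stated for the number of copies of one pattern is $4e^{2m}\epsilon n^m$.

The implication from patterns to discrepancy has since been strengthened several times. Kr\'al' and Pikhurko \cite{KP} showed that the global counts of patterns of length four suffice, and smaller sets of patterns were found in \cite{Ch,CDN}. Less is known about the other implication. The expected number of copies of a pattern is about $n^m/m!^2$, so Cooper's bound gives a small relative error only for $m=O(\log(1/\epsilon)/\log\log(1/\epsilon))$. The limit theory of Hoppen, Kohayakawa, Moreira, R\'ath and Sampaio \cite{Ho} shows that the density of each fixed pattern is continuous in the rectangular distance. Marcussen, Rubinfeld and Sudan \cite{MRS} recently obtained small relative errors for patterns of polynomial length, assuming accurate counts in a grid with $\Theta(m^2)$ rows and columns. For the whole distribution of patterns, the routine argument replaces the $m$ sampled points by uniform points one at a time. Each replacement involves $m^2$ rectangles, so it gives a total variation error of $O(m^3\epsilon)$. In this paper we show that the correct order is $m^2\epsilon$. To our knowledge, no bound of smaller order than $m^3\epsilon$ was known.

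In Section 2 we state the main theorem and prove its easier half, which concerns individual patterns. Section 3 contains the central estimate, a bound on how much the ranks of a few points can reveal about their distribution. In Section 4 we combine it with a second moment computation on the symmetric group to finish the proof. Section 5 gives constructions which show that both halves are optimal, and Section 6 lists some open questions.

\section{Counting Long Subsequences}

Write $[n]=\{1,\dots,n\}$ and $(n)_k=n(n-1)\cdots(n-k+1)$. The letters $C,c$ denote positive absolute constants which may change from line to line, and $A\lesssim B$ means $A\le CB$. The \emph{discrepancy} of $\sigma\in S_n$ is
$$
D(\sigma)=\max_{I,J}\Big|\,|\sigma(I)\cap J|-\frac{|I||J|}{n}\Big|,
$$
where $I,J$ range over intervals. Allowing cyclic intervals, as in \cite{Co}, does not change the maximum, since we may take complements. Singletons show that $D(\sigma)\ge1/2$ for $n\ge2$. For $\tau\in S_m$, let $\X^\tau(\sigma)$ be the number of subsequences of $\sigma$ of order-type $\tau$, and put
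$$
L_\sigma(\tau)=\X^\tau(\sigma)\Big/\frac1{m!}\binom nm .
$$
Norms of functions on $S_m$ are taken with respect to the uniform probability measure. Thus $\frac12\|L_\sigma-1\|_1$ is the total variation distance between the order-type of a random subsequence of length $m$ and a uniform element of $S_m$. Our main result is the following.

\begin{theorem}\label{main}
Let $\sigma\in S_n$ satisfy $D(\sigma)\le\epsilon n$, and let $2\le m\le n$.
\begin{description}
\item[{[AS]}] (Average Subsequence) $\|L_\sigma-1\|_1\le Cm^2\epsilon$.
\item[{[ES]}] (Every Subsequence) If $m^3\epsilon\le1$, then $\|L_\sigma-1\|_\infty\le Cm^3\epsilon$.
\end{description}
\end{theorem}

Both bounds are optimal, by Theorem \ref{sharp}. They also apply to the restrictions which appear in Cooper's property {\bf [mS]}. In particular, the constant $4e^{2m}$ may be replaced by $Cm^2/m!$, even after summing over all patterns.

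\begin{cor}\label{restrict}
Let $D(\sigma)\le\epsilon n$, let $I,J$ be cyclic intervals, and let $\sigma'\in S_N$ be the order-type of $\sigma|_{I\cap\sigma^{-1}(J)}$, where $N\ge1$. Then $D(\sigma')\le24D(\sigma)$, and for $m\ge2$,
$$
\sum_{\tau\in S_m}\Big|\X^\tau(\sigma')-\frac1{m!}\binom Nm\Big|\le\frac{Cm^2}{m!}\,\epsilon n^m .
$$
\end{cor}

\begin{proof}
Let $I',J'$ be the intersections of $I,J$ with ordinary intervals, and put $\alpha=|I'|/|I|$, $\beta=|J'|/|J|$. Let $N_0,N_1,N_2$ count the points $(i,\sigma(i))$ in $I'\times J'$, $I'\times J$, $I\times J'$. Each of these counts, and also $N$, is within $4D(\sigma)$ of the size of its product set divided by $n$. Now
$$
N_0-\frac{N_1N_2}N=(N_0-\beta N_1-\alpha N_2+\alpha\beta N)-\frac{N_1-\alpha N}{N}\,(N_2-\beta N).
$$
The two terms are at most $16D(\sigma)$ and $8D(\sigma)$ in absolute value, which proves the first claim. The second is trivial for $N<m$. Otherwise apply {\bf [AS]} to $\sigma'$ and use $\binom Nm/N\le n^{m-1}/m!$.
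\end{proof}

We prove Theorem \ref{main} in pieces, working with measures. A \emph{permuton} is a Borel probability measure on $[0,1]^2$ with uniform marginals, and $\lambda$ denotes Lebesgue measure. For a signed measure $\rho$, let $\rn\rho$ be the supremum of $|\rho(I\times J)|$ over intervals $I,J$. Call a nonnegative function \emph{unimodal} if its superlevel sets are intervals. Integrating over these sets gives
\begin{equation}\label{layer}
\Big|\int\phi(x)\psi(y)\,d\rho\Big|\le\rn\rho\,\sup\phi\,\sup\psi\qquad\text{for unimodal }\phi,\psi .
\end{equation}
If $\rho$ has zero marginals, the superlevel sets may also be cyclic intervals.

Let $\mu_\sigma$ be the permuton which is uniform on the $n$ squares of side $1/n$ representing the points $(i,\sigma(i))$. The measure of a rectangle is affine in each endpoint between grid lines, so $\rn{\mu_\sigma-\lambda}=D(\sigma)/n$. For a permuton $\mu$, let $L_\mu(\tau)$ be $m!$ times the probability that $m$ independent points with law $\mu$ form the pattern $\tau\in S_m$.

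\begin{lemma}\label{delete}
Let $\mu,\mu'$ be permutons with $\rn{\mu-\lambda},\rn{\mu'-\lambda}\le\epsilon$. Then, for $\tau\in S_m$,
$$
L_\mu(\tau)\le(1+m^2\epsilon)^m,\qquad |L_\mu(\tau)-L_{\mu'}(\tau)|\le m^3(1+m^2\epsilon)^m\rn{\mu-\mu'}.
$$
\end{lemma}

\begin{proof}
Let $Z_\tau(\rho_1,\dots,\rho_m)$ be $m!^2$ times the $\rho_1\times\dots\times\rho_m$-measure of the set where $x_1<\dots<x_m$ and $(y_1,\dots,y_m)$ has order-type $\tau$. Then $L_\mu(\tau)=Z_\tau(\mu,\dots,\mu)$ and $Z_\tau(\lambda,\dots,\lambda)=1$. Once the other points are fixed, the $a$th point ranges over a rectangle. So, if the $\rho_i$ with $i\ne a$ are permutons,
$$
|Z_\tau(\rho_1,\dots,\rho_m)|\le m^2\rn{\rho_a}\,Z_{\tau-a}\big((\rho_i)_{i\ne a}\big),
$$
where $\tau-a$ is $\tau$ with its $a$th entry deleted. By induction on $j$, we get $Z\le(1+m^2\epsilon)^j$ for all patterns of length at most $m$, whenever $j$ arguments lie in $\{\mu,\mu'\}$ and the rest equal $\lambda$. This gives the first bound. For the second, change $\mu$ to $\mu'$ in one argument at a time.
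\end{proof}

\begin{lemma}\label{finite}
Under the hypotheses of Theorem \ref{main}, $\|L_\sigma-L_{\mu_\sigma}\|_1\le m^2/n$. If $m^3\epsilon\le1$, then $\|L_\sigma-L_{\mu_\sigma}\|_\infty\lesssim m^3/n$.
\end{lemma}

\begin{proof}
Let $\eta\le m^2/(2n)$ be the probability that two sampled points share a square. Then $L_{\mu_\sigma}=(1-\eta)L_\sigma+G$, where $G\ge0$ is the contribution of that event and has mean $\eta$. This proves the first claim. On that event, some point lies in the same square as its predecessor in the $x$-order. Integrating out this point, as in Lemma \ref{delete}, gives $G\le m\cdot(m^2/n)\cdot e$ when $m^3\epsilon\le1$. Also $\eta\le m^2\epsilon\le1/2$, so $L_\sigma\le2L_{\mu_\sigma}\le2e$. The second claim follows.
\end{proof}

Since $1/n\le2\epsilon$, these two lemmas prove {\bf [ES]}. Since $\|L_\sigma-1\|_1\le2$ always holds, Lemma \ref{finite} also reduces {\bf [AS]} to the following statement, which occupies the next two sections.

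\begin{theorem}\label{L2}
There is an absolute constant $c_0\in(0,1/4]$ such that, if $\mu$ is a permuton with $\rn{\mu-\lambda}\le\epsilon$ and $m^2\epsilon\le c_0$, then $\|L_\mu-1\|_2\le Cm^2\epsilon$ on $S_m$.
\end{theorem}

\section{Ranks of Marked Points}

Throughout this section and the next, $\mu$ is a permuton, $\nu=\mu-\lambda$, and $\rn\nu\le\epsilon$ with $\epsilon>0$. The function $H(x,y)=\nu([0,x]\times[0,y])$ is Lipschitz, is at most $\epsilon$ in absolute value, and vanishes on the boundary of the square. Also $|\nu|\le\mu+\lambda$, so ties between coordinates may be ignored.

Take $r$ \emph{marked} points $x=(x_1,\dots,x_r)$ of $[0,1)$, and add $N$ independent uniform \emph{background} points. Let $P(i\mid x)$ be the probability that the marked points have ranks $i=(i_1,\dots,i_r)$ among all $N+r$ points. For every tuple $i$ of distinct ranks, $\int P(i\mid x)\,dx=1/(N+r)_r$. This section is devoted to the following estimate.

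\begin{theorem}\label{key}
Let $1\le r\le k\le M$ and $0\le N\le M$, where $M$ is a power of two and $\Theta:=M^2\epsilon\le1$. Let $U\subset[r]$ have $u$ elements, and let $\Phi$ be a Borel function of the points $(x_a,y_a)$ with $a\notin U$, such that $|\Phi|\le1$. Then
$$
Q:=(N+r)_r^2\sum_{i,j}\Big(\int\Phi\,P(i\mid x)P(j\mid y)\,d\nu^r\Big)^2\le C^k\,\Theta^{2\min(u,1)}\Big(\frac kM\Big)^u .
$$
\end{theorem}

We call the points of $U$ \emph{active}. The plan is to surround the marked points by disjoint windows, in the manner of a Whitney decomposition. The background smooths the rank of a point inside its window, and we exploit this by integrating by parts. The gain is small when marked points are close together, but such configurations have small volume. In one case the two effects balance at every scale, and we need orthogonality between scales to avoid losing a logarithm.

\subsection*{Windows}

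Let $\delta$ be the power of two in $(1/(2k),1/k]$, and put $R=M\delta\ge1$. Dyadic intervals are half-open. For a dyadic length $z$, say that $a$ is \emph{near} $b\ne a$ at scale $z$ if $|\lfloor x_a/z\rfloor-\lfloor x_b/z\rfloor|\le2$. Say that $a$ is \emph{isolated} at scale $z$ if it is near no other marked point and $2z\le x_a<1-2z$. Isolation at one scale implies isolation at all smaller scales.

Let $J_a$ be the dyadic interval containing $x_a$ whose length is the largest $z\in(1/M,\delta]$ at which $a$ is isolated. We call such an interval \emph{long}. If there is no such $z$, let $J_a$ have length $1/M$, and call it \emph{short}. Let $d_a$ be the minimum of $\delta$ and the distance from $x_a$ to $\{0,1\}\cup\{x_b:b\ne a\}$. From the definitions,
\begin{equation}\label{size}
|J_a|\ge d_a/6,\qquad\text{and}\qquad |J_a|\le d_a\ \text{ if $J_a$ is long.}
\end{equation}
The \emph{window} of $a$ is $J_a$ if this is short, and the concentric interval of three times the length if it is long.

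\begin{lemma}
The distinct boxes $\prod_aJ_a$ partition $[0,1)^r$. In each box, any two windows are disjoint, unless they are the same short interval.
\end{lemma}

\begin{proof}
Move $x$ within its box. Suppose that $J_a$ is long and $b\ne a$. Then $a$ and $b$ are not near at scale $\max(|J_a|,|J_b|)$, which shows that their windows are disjoint. The move does not change their dyadic intervals of that length, so $a$ stays isolated at scale $|J_a|$. Next, for any $a$ with $z=2|J_a|\le\delta$, the point $a$ is not isolated at scale $z$. If this is due to the boundary, it remains so. If it is due to a point $b$, then $|J_b|<z$, so $a$ and $b$ remain near at scale $z$. Hence no $J_a$ changes.
\end{proof}

The same construction applied to $y$ gives intervals $J'_a$. Put $p_a=M|J_a|$ and $q_a=M|J'_a|$; these are powers of two in $[1,R]$. The short intervals among the $J_a$ are called \emph{columns}, and those among the $J'_a$ are called \emph{rows}. Let $h_A$ be the number of marked points in a column or row $A$.

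We refine the rank vector $i$ to a \emph{record} $\omega$, which consists of:
\begin{enumerate}
\item the box containing $x$;
\item the number $n_W$ of background points in each window $W$, and the number in each component of the complement of the windows;
\item for each long $J_a$, the number $t_a$ of background points of its window lying to the left of $x_a$;
\item for each column $A$, the ranks $s_A$ of its marked points among all its $n_A+h_A$ points.
\end{enumerate}
The record determines $i$. Within a box, the law of the counts in item 2 does not depend on $x$. Given the counts, the remaining entries are independent, with the following laws.

For a long interval $J=J_a$ whose window holds $n$ background points, the probability that $t_a=t$ is $f_t(x_a)=\binom nt\xi^t(1-\xi)^{n-t}$, where $\xi\in[1/3,2/3]$ is the relative position of $x_a$ in the window. For a short interval we use a single index $t=0$, with $f_0=1$. In both cases put $\pi_t=\int_Jf_t$, and define the vector-valued function
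$$
v_a=(f_t/\sqrt{\pi_t})_t\quad\text{on }J_a .
$$
Let $w_a$ be the corresponding function on $J'_a$.

For a column $A$, let $\phi_{A,s}(x)\in[0,1]$ be the probability that $s_A=s$. Its average over $A^{h_A}$ is $1/(n_A+h_A)_{h_A}$. It vanishes unless the marked points have the order prescribed by $s$. As a function of one coordinate $x_a$, it is a multiple of $(x_a-\alpha)^{j}(\alpha'-x_a)^{j'}$ on an interval $(\alpha,\alpha')$ whose ends are marked points or endpoints of $A$, and it is zero elsewhere. It is therefore unimodal. Its derivative on $(\alpha,\alpha')$ is at most $n_AM$ in absolute value, because the event changes only when $x_a$ passes a background point.

The Cauchy--Schwarz inequality gives $(\sum K_\ell)^2/\sum P_\ell\le\sum K_\ell^2/P_\ell$ for positive $P_\ell$. So $Q$ can only increase when rank vectors are replaced by records, each term being divided by the probability of its pair of records for uniform $x$ and $y$. This yields
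\begin{equation}\label{records}
Q\le\sum_{B}\E\Big[\prod_A(n_A+h_A)_{h_A}\sum_s\Big\|\int_B\Phi\prod_A\phi_{A,s_A}\bigotimes_a\big(v_a(x_a)\otimes w_a(y_a)\big)\,d\nu^r\Big\|^2\Big].
\end{equation}
Here $B=\prod_a(J_a\times J'_a)$ runs over pairs of boxes, $A$ runs over columns and rows, $s=(s_A)_A$, the norm is Euclidean, and the expectation is over the counts.

Put $\zeta_W=n_W/(M|W|)$, and let $\zeta$ be the sum of $\zeta_W$ over the distinct windows in both coordinates. Since $M|W|\ge1$, we have $|W|(e^{\alpha/(M|W|)}-1)\le e^\alpha/M$ for $\alpha>0$. Hence
\begin{equation}\label{counts}
\E e^{\alpha\zeta}\le(1+re^\alpha/M)^{2N}\le\exp(2e^\alpha k).
\end{equation}
We may therefore lose a factor $e^{C\zeta_W}$ for each window. We write $X\preceq Y$ if $X\le C\exp(C\sum\zeta_W)\,Y$, where the sum is over the windows of the one or two marked points under discussion.

\subsection*{Local estimates}

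Let $J=J_a$ be long, with $n$ background points in its window, and put $\ell=\ell_J=\sqrt{|J|/M}\le|J|$. The binomial probabilities satisfy
$$
\sum_t\frac{(f_t^{(j)})^2}{f_t}=\frac{j!\,(n)_j}{(\xi(1-\xi))^j(3|J|)^{2j}}\preceq\ell^{-2j}\qquad(j=0,1,2).
$$
(Regarding $f_t$ as a function of $\xi$, this follows by expanding the identity $\sum_tf_t(\xi+\alpha)f_t(\xi+\alpha')/f_t(\xi)=(1+\alpha\alpha'/(\xi(1-\xi)))^n$.) Let $g=\langle e,v_a\rangle$ for a unit vector $e$. Then $|g^{(j)}|^2\le(\sum_te_t^2f_t/\pi_t)\sum_t(f_t^{(j)})^2/f_t$, and the first factor has integral $1$ over $J$. Therefore
\begin{equation}\label{smooth}
\int_J|g^{(j)}|^2\preceq\ell^{-2j}\quad(j=0,1,2),\qquad\sum_K\sup_Kg^2\preceq\ell^{-1},
\end{equation}
where $K$ runs over any partition of $J$ into intervals of length at least $\ell/2$. The last bound follows from $\sup_Kg^2\le|K|^{-1}\int_Kg^2+2\int_K|gg'|$.

The next lemma gives two ways of integrating out a marked point. The first gains a factor, and the second permits arbitrary dependence on the point.

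\begin{lemma}\label{one}
Let $a$ be a marked point, and put $B_a=J_a\times J'_a$.
\begin{enumerate}
\item[(a)] Let $\phi=1$ if $J_a$ is long, and let $\phi:J_a\to[0,1]$ be unimodal if it is short. Let $\psi$ satisfy the same condition on $J'_a$. Then
$$
\Big\|\int_{B_a}\phi(x)\psi(y)\,v_a\otimes w_a\,d\nu\Big\|^2\preceq M^2\epsilon^2=\lambda(B_a)\frac{\Theta^2}{p_aq_a}.
$$
\item[(b)] We have $|\nu|(B_a)\le3\lambda(B_a)$. For every bounded vector-valued Borel function $G$,
$$
\Big\|\int_{B_a}G\otimes v_a\otimes w_a\,d\nu\Big\|^2\preceq\int_{B_a}\|G\|^2\,d|\nu| ,
$$
where the implied factor involves only the windows of long intervals.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We claim that $\|\int_{J_a}\phi\,v_a\otimes dF\|^2\preceq M\sup\|F\|^2$ for every vector-valued Lipschitz function $F$. If $J_a$ is short, then $v_a=\sqrt M$, and we integrate over the superlevel sets of $\phi$. If $J_a=[\alpha,\alpha')$ is long and $F$ is scalar, integration by parts and (\ref{smooth}) give
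$$
\Big\|\int_{J_a}v_a\,dF\Big\|^2\preceq\ell^{-1}\big(F(\alpha)^2+F(\alpha')^2\big)+\ell^{-2}\int_{J_a}F^2 .
$$
Sum over the coordinates of $F$, and use $\ell^{-1}\le|J_a|\ell^{-2}=M$. This proves the claim. Now apply it in the variable $y$ to $H(x,\cdot)$, and then in the variable $x$ to $F(x)=\int_{J'_a}\psi\,w_a\,d_yH(x,y)$.

(b) First, $|\nu|(B_a)\le2\lambda(B_a)+\epsilon$ and $\epsilon\le M^{-2}\le\lambda(B_a)$. On a long interval $J$ we have $|f_t'|\le nf_t/|J|$, so $\sup_Jf_t\le(n+1)\pi_t/|J|\preceq M\pi_t$. On a short one, $f_0=M\pi_0$. Write $\tilde f_{t'},\tilde\pi_{t'}$ for the quantities attached to $J'_a$. By (\ref{layer}),
$$
\int_{B_a}f_t\tilde f_{t'}\,d|\nu|\le2\pi_t\tilde\pi_{t'}+\epsilon\sup_{J_a}f_t\,\sup_{J'_a}\tilde f_{t'}\preceq\pi_t\tilde\pi_{t'} .
$$
By Cauchy--Schwarz, $\|\int Gf_t\tilde f_{t'}\,d\nu\|^2/(\pi_t\tilde\pi_{t'})\preceq\int\|G\|^2f_t\tilde f_{t'}\,d|\nu|$. Sum over $t$ and $t'$.
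\end{proof}

We now turn to the balanced case. A \emph{couple} is a pair of active points which are the only marked points of a column and whose $y$-intervals are both long, or a pair with the same property after the coordinates are exchanged.

Let $\psi_K$ be the $L^2$-normalized Haar function of the dyadic interval $K$, and put $\beta(t)=\min(t,1/t)^{1/2}$. For a dyadic interval $J$ with $1/M<|J|\le\delta$, define
$$
\Gamma(x,J)=\frac1{\epsilon^2|J|}\sum_{K\subset J}\beta(|K|/\ell_J)\,\langle H(x,\cdot),\psi_K\rangle^2 .
$$
For a dyadic interval $A=[\alpha,\alpha')$ of length $1/M$, put
$$
\bar\Gamma(A,J)=\Gamma(\alpha,J)+\Gamma(\alpha',J)+M\int_A\Gamma(x,J)\,dx .
$$
For fixed $K$, the numbers $\ell_J$ with $J\supset K$ form a geometric progression, so $\sum_{J\supset K}\beta(|K|/\ell_J)\lesssim1$. Bessel's inequality now gives
\begin{equation}\label{bessel}
\Gamma\le1,\qquad\bar\Gamma\le3,\qquad\sum_J|J|\,\bar\Gamma(A,J)\lesssim1\quad\text{for each }A .
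\end{equation}

\begin{lemma}\label{couple}
Let $a,b$ be a couple in the column $A$. Then
$$
\sum_s\Big\|\int_{B_a\times B_b}\phi_{A,s}\,v_a\otimes w_a\otimes v_b\otimes w_b\,d\nu^2\Big\|^2\preceq\Theta^2\prod_{e\in\{a,b\}}\lambda(B_e)\,\frac{\bar\Gamma(A,J'_e)^{1/2}+q_e^{-1/32}}{\sqrt{q_e}} .
$$
\end{lemma}

\begin{proof}
There are at most $(n_A+2)^2\preceq1$ values of $s$, so we fix one and call its term $T$. Write $J=J'_a$, $\ell=\ell_J$, $\Gamma(x)=\Gamma(x,J)$ and $F(x)=\int_Jw_a\,d_yH(x,y)$. We first show that
\begin{equation}\label{haar}
\|F(x)\|^2\preceq M\epsilon^2\big(\Gamma(x)+q_a^{-1/2}\big).
\end{equation}
Let $g$ be the inner product of $w_a$ with a unit vector. On $J$, write $H(x,\cdot)$ as its mean plus $\sum_zH_z$, where $H_z$ collects the Haar terms with $|K|=z$. Integrate $\int_Jg\,d_yH$ by parts. By (\ref{smooth}), the boundary terms and the mean contribute $\preceq\epsilon\ell^{-1/2}$. For $z\le\ell$, subtract from $g'$ its mean on each $K$ to get
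$$
\Big|\int g'H_z\Big|\le z\|g''\|_{L^2(J)}\|H_z\|_{L^2}\preceq z\ell^{-2}\|H_z\|_{L^2}.
$$
For $z>\ell$, the function $H_z$ is constant on intervals of length $z/2$, and the last part of (\ref{smooth}) gives $|\int g'H_z|\preceq(z\ell)^{-1/2}\|H_z\|_{L^2}$. Both bounds are at most $\ell^{-1}\beta(z/\ell)\|H_z\|_{L^2}$. Since $\sum_z\beta(z/\ell)\lesssim1$, Cauchy--Schwarz gives $\|F(x)\|^2\preceq\epsilon^2/\ell+\epsilon^2|J|\ell^{-2}\Gamma(x)$, which is (\ref{haar}).

The integral over the point $a$ equals $\sqrt M\int_A\phi_{A,s}(x,x_b)\,dF(x)$. The function $\phi_{A,s}(\cdot,x_b)$ is supported between $x_b$ and an endpoint of $A$, where its derivative is at most $n_AM$ in absolute value. Integrate by parts, use (\ref{haar}), and apply Lemma \ref{one}(b) to the point $b$. This gives
\begin{equation}\label{T}
T\preceq M^2\epsilon^2\int_{B_b}\big(\Gamma(x_b)+\bar\Gamma(A,J)+q_a^{-1/2}\big)\,d|\nu| .
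\end{equation}

To replace $|\nu|$ by $\lambda$ here, we bound the variation of $\Gamma$ on $A$. Let $\Psi_K$ be the primitive of $\psi_K$ which vanishes off $K$. Then $\langle H(x,\cdot),\psi_K\rangle=-\int_{[0,x]\times K}\Psi_K(y)\,d\nu$. This function of $x$ is bounded by $\epsilon|K|^{1/2}$, and its variation on $A$ is at most $|K|^{1/2}|\nu|(A\times K)$. So the variation of $\Gamma$ on $A$ is
$$
\lesssim\frac{|\nu|(A\times J)}{\epsilon|J|}\sum_{z\le|J|}z\beta(z/\ell)\lesssim\frac{|A|(\ell|J|)^{1/2}}{\epsilon}=\frac{\lambda(B_b)}{\epsilon}\cdot\frac{q_a^{3/4}}{q_b}.
$$
Integration by parts, as in Koksma's inequality \cite{KN}, bounds $|\int_{B_b}\Gamma\,d\nu|$ by $\epsilon$ times the sum of $\sup\Gamma$ and this variation. Also $\epsilon\le\lambda(B_b)/q_b$ and $|\nu|\le2\lambda+\nu$. Thus (\ref{T}) and (\ref{bessel}) give
$$
T\preceq\lambda(B_a)\lambda(B_b)\,\frac{\Theta^2}{q_a}\min\Big(1,\ \bar\Gamma(A,J'_a)+q_a^{-1/2}+\frac{q_a^{3/4}}{q_b}\Big).
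$$
The same bound holds with $a$ and $b$ exchanged, so we may assume $q_a\ge q_b$. If $q_b<q_a^{7/8}$, use $1/q_a\le(q_aq_b)^{-1/2-1/32}$. Otherwise $q_a^{3/4}/q_b\le q_a^{-1/8}$ and $q_b^{3/4}/q_a\le q_b^{-1/8}$, and we take the geometric mean of the two bounds.
\end{proof}

\subsection*{Summing over the boxes}

Call a marked point \emph{crowded} in $x$ if it shares a column with another marked point, and similarly in $y$. Put $\gamma^0(q)=q^{-1/32}+(q/R)^{1/6}$. Define $\gamma'_a=\gamma^0(q_a)+\bar\Gamma(J_a,J'_a)^{1/2}$ if $a$ is crowded in $x$ and $J'_a$ is long, and $\gamma'_a=\gamma^0(q_a)$ otherwise. Define $\gamma_a$ in the same way with the coordinates exchanged, including in the definition of $\Gamma$. These weights are bounded by an absolute constant.

\begin{prop}\label{boxes}
We have $Q\le C^k\Theta^{2\min(u,1)}\Omega$, where
$$
\Omega=\iint\prod_Ah_A!\,R^{(h_A/2-1)_+}\prod_{a\in U}\frac{\gamma_a\gamma'_a}{\sqrt{p_aq_a}}\;dx\,dy .
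$$
\end{prop}

\begin{proof}
Fix $B$ and the counts in (\ref{records}). A couple shares no window with other marked points, and $\Phi$ does not depend on it. So each couple splits off as a factor of the sum over $s$, and Lemma \ref{couple} bounds this factor.

Among the active points outside couples, choose a set $I$ as follows. Take all those whose two intervals are both long. In each column containing such active points with long $y$-intervals, take one with the largest $q_a$, and do likewise in each row. If $u\ge1$ but there is no couple and nothing has been taken, take any one active point. Each column and each row contains at most one point of $I$.

Fix the positions of the remaining points. The integral over the points of $I$ is then a tensor product of integrals covered by Lemma \ref{one}(a), times a scalar of absolute value at most $1$. It vanishes unless each $s_A$ agrees with the order of the fixed points in $A$, which leaves at most $h_A\binom{n_A+h_A}{h_A}$ values of $s_A$. Apply Lemma \ref{one}(b) to the fixed points in turn, and sum over $s$ under the resulting integral. Since $(n_A+h_A)_{h_A}\le h_A!\,2^{n_A+h_A}$, the expression inside the expectation in (\ref{records}) is at most
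$$
C^ke^{C\zeta}\,\Theta^{2\min(u,1)}\prod_a\lambda(B_a)\prod_Ah_A!\prod_{a\in I}\frac1{p_aq_a},
$$
multiplied by $\gamma'_a\gamma'_b/\sqrt{q_aq_b}$ for each couple in a column and by $\gamma_a\gamma_b/\sqrt{p_ap_b}$ for each couple in a row. Each window has contributed to $e^{C\zeta}$ only a bounded number of times, and (\ref{counts}) removes this factor.

It remains to compare with the integrand of $\Omega$. A short interval has weight at least $\gamma^0(1)\ge1$ there. The inequality $1/q\le\gamma^0(q)/\sqrt q$ handles the points with two long intervals, and also the columns and rows with $h_A\le2$ which do not hold a couple. In a column with $h=h_A\ge3$, let $a$ run over the active points with long $y$-intervals, if there are any. Then
$$
\frac1{\max q_a}\le\prod_aq_a^{-1/h}\le R^{h/2-1}\prod_a\frac{(q_a/R)^{1/6}}{\sqrt{q_a}},
$$
because $1/2-1/h\ge1/6$. Rows are handled in the same way. Now sum over $B$.
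\end{proof}

Since $R>M/(2k)$, the next proposition completes the proof of Theorem \ref{key}.

\begin{prop}
$\Omega\le C^kR^{-u}$.
\end{prop}

\begin{proof}
We sort the marked points into four types according to $x$, assuming that all relevant distances are distinct. The first type consists of the crowded points. A point which is not crowded is \emph{idle} if it is inactive or if $d_a=\delta$. Every remaining point has a nearest neighbor among $0$, $1$ and the other marked points, at distance $d_a<\delta$. Two remaining points which are each other's nearest neighbors are \emph{twins}. The other remaining points are \emph{followers}.

A \emph{diagram} records the types together with some pointers. Each follower points to its nearest neighbor. In each pair of twins, the one with the larger label points to the other. The crowded points of each column are listed in some order, and each except the first points to its predecessor. By allowing all orders, we absorb the factor $h_A!$ into a sum over diagrams. There are at most $C^k(k+2)^j$ diagrams with $j$ pointers. The pointers of followers form no cycle, since a cycle of nearest neighbors has length two. We define diagrams for $y$ in the same way.

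Fix a diagram for each coordinate. On the set of $(x,y)$ compatible with them, we bound the $x$-part of the integrand by a product of the following factors, and the $y$-part likewise. We then integrate the product over all $(x,y)$.

\begin{itemize}
\item A follower $a$ at distance $d$ from its target contributes $C(Md)^{-1/2}\mathbf 1_{d<\delta}$, by (\ref{size}). The integral over $x_a$ is $\lesssim\delta R^{-1/2}$.

\item Let $a,b$ be twins at distance $d$. If $d>6/M$, both their intervals are long, by (\ref{size}). So by the inequality of the means, they contribute at most
$$
C\,\mathbf 1_{d\le6/M}+\sum_{e\in\{a,b\}}\ \sum_{J\ni x_e}\mathbf 1_{d\le6|J|}\frac{\gamma_e(J)^2}{M|J|}.
$$
Here $J$ is dyadic with $1/M<|J|\le\delta$, and $\gamma_e(J)$ is the value of $\gamma_e$ when $J_e=J$. This value involves no other variable unless $e$ is crowded in the $y$-diagram, in which case it involves $y_e$. By (\ref{bessel}) and the definition of $\gamma^0$, we have $\sum_J|J|\gamma_e(J)^2\lesssim1$ for every $y_e$. The integral over $x_a,x_b$ is therefore $\lesssim1/M=\delta R^{-1}$.

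\item A column with $h\ge2$ marked points contributes $C^hR^{h/2-1}$ times the indicator that these points share a dyadic interval of length $1/M$. The integral is $C^hR^{h/2-1}M^{1-h}=C^h\delta^{h-1}R^{-h/2}$.

\item An idle point contributes $CR^{-1/2}$ if it is active, by (\ref{size}), and $1$ otherwise.
\end{itemize}

First integrate the followers of both diagrams, each before its target. Then integrate the twins of both diagrams, and then everything else. At each step, the variables being integrated occur in no remaining factor but their own. We gain $\delta$ for each pointer, and $R^{-1/2}$ for each active point in each coordinate. Since $(k+2)\delta\le3$, summing over the diagrams gives the result.
\end{proof}

\section{Statistics on the Symmetric Group}

We now prove Theorem \ref{L2}. As in Hoeffding's decomposition \cite{Hf}, expand $\mu^m=(\lambda+\nu)^m$. This gives $L_\mu=1+\sum_{k=1}^mL_k$, where
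$$
L_k(\tau)=m!\binom mk\,(\nu^k\times\lambda^{m-k})\{\text{the $m$ points form the pattern }\tau\}.
$$
For fixed $m$, the low order terms of such expansions have been used to study sets of patterns which force quasirandomness \cite{Ch,Ku}. Here we need all the terms, uniformly in $m$.

Let $i,j$ range over $k$-tuples of distinct elements of $[m]$, with the uniform probability measure. Let $\kappa(i,j)$ be $(m)_k^2$ times the $\nu^k\times\lambda^{m-k}$-measure of the event that the first $k$ points have $x$-ranks $i$ and $y$-ranks $j$. Given these points and their ranks, the uniform points match the remaining $x$-ranks to the remaining $y$-ranks uniformly. Hence
\begin{equation}\label{Lk}
L_k(\tau)=\binom mk\,\E_i\,\kappa(i,\tau(i)).
\end{equation}
Let $\kappa_r$ be the conditional expectation of $\kappa$ given the first $r$ entries of both $i$ and $j$. Then $\kappa_0=0$, and $\|\kappa_r\|_2$ is nondecreasing in $r$.

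\begin{lemma}\label{gram}
$\displaystyle\|L_k\|_2^2\le C^k\sum_{r=1}^k\Big(\frac mk\Big)^{2k-r}\|\kappa_r\|_2^2$.
\end{lemma}

\begin{proof}
Let $W(i,i')=\{(a,b):i_a=i'_b\}$, a partial matching between two copies of $[k]$. For uniform $\tau$, the probability that $\tau(i)=j$ and $\tau(i')=j'$ is $1/(m)_{2k-|W|}$ if $W(i,i')=W(j,j')=W$, and is zero if the two matchings differ. Only matchings with $2k-|W|\le m$ occur. By inclusion-exclusion over partial matchings,
$$
\mathbf 1_{W(i,i')=W}=\sum_{X\supset W}(-1)^{|X\setminus W|}\,\mathbf 1_{W(i,i')\supset X}.
$$
There are $(m)_k^2/(m)_{|X|}$ pairs with $W(i,i')\supset X$. Therefore
$$
\E_\tau\big(\E_i\,\kappa(i,\tau(i))\big)^2\le\sum_W\sum_{X,Y\supset W}\frac{(m)_k^2}{(m)_{|X|}(m)_{|Y|}(m)_{2k-|W|}}\,\big|\E_{X,Y}\,\kappa(i,j)\kappa(i',j')\big|,
$$
where $\E_{X,Y}$ is the average over $W(i,i')\supset X$ and $W(j,j')\supset Y$.

Put $s=|X|+|Y|-|W|$ and $r=\min(s,k)$. Under $\E_{X,Y}$, the pairs $(i,j)$ and $(i',j')$ are each uniform, and they are independent given the entries identified by $X$ and $Y$. In each pair, these entries occupy at most $r$ of the $k$ positions. The function $\kappa$ is invariant under permuting the positions of $i$ and $j$ simultaneously. By Cauchy--Schwarz and Jensen's inequality, the average is thus at most $\|\kappa_r\|_2^2$ in absolute value.

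Since $(m/e)^t\le(m)_t\le m^t$ for $t\le m$, the coefficient is at most $e^{4k}m^{-s}$. There are at most $8^kk^s$ triples $W,X,Y$ of given sizes. Finally $(k/m)^s\le(k/m)^r$ and $\binom mk\le(em/k)^k$, so the lemma follows from (\ref{Lk}).
\end{proof}

\begin{lemma}\label{marginal}
Let $M\ge m$ be a power of two with $\Theta=M^2\epsilon\le1$. Then $\|\kappa_r\|_2^2\le C^k\Theta^2(k/M)^{2k-r}$ for $1\le r\le k$.
\end{lemma}

\begin{proof}
The function $\kappa_r$ is $(m)_r^2$ times the $\nu^k\times\lambda^{m-k}$-measure of the event that the first $r$ points have given ranks. Regard these $r$ points as marked, and the $N=m-k$ uniform points as the background. The lines through the marked points cut the square into $(r+1)^2$ cells. The event depends on each of the other $f=k-r$ points only through the cell that contains it.

The $\nu$-measure of a cell is an alternating sum of the values of $H$ at its corners, and only corners of the form $(x_a,y_b)$ contribute. Integrating out the $f$ points therefore gives $(4r^2)^f$ signed terms. In each term, every one of these points is assigned a corner $(x_a,y_b)$ and one of the four cells at that corner, and contributes the factor $H(x_a,y_b)$. The product of the factors is $\epsilon^f\Phi$, where $|\Phi|\le1$ and $\Phi$ depends on at most $2f$ marked points.

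Fix one term. The ranks of the marked points among all $m$ points are obtained from their ranks among the $N+r$ marked and background points by a shift which depends only on their relative order. The shift preserves that order, so it is injective. Hence the term has norm $\epsilon^fQ^{1/2}(m)_r/(m-f)_r$, where $Q$ is as in Theorem \ref{key} with $u\ge r-2f$. The ratio $(m)_r/(m-f)_r$ is largest when $m=k$, so it is at most $2^k$. Thus
$$
\|\kappa_r\|_2^2\le C^k(k^2\epsilon)^{2f}\max Q=C^k\Theta^{2f}(k/M)^{4f}\max Q .
$$
If $f=0$ then $u=r\ge1$, so a factor $\Theta^2$ is present in every case. The exponent of $k/M$ is at least $4f+r-2f=2k-r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{L2}]
Put $\theta=m^2\epsilon\le1/4$. By Lemmas \ref{gram} and \ref{marginal},
$$
\|L_k\|_2\le C^kM^2\epsilon\,(m/M)^{k/2}
$$
for every power of two $M$ with $m\le M\le\epsilon^{-1/2}$. The smallest such $M$ gives $\|L_k\|_2\le C^k\theta$, which we use for $k\le3$. The largest gives $\|L_k\|_2\le(C\theta^{1/4})^k$, which we use for $k\ge4$. If $c_0$ is small enough, the sum of these bounds is $O(\theta)$.
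\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Constructions}

The permutation of length $2^j$ which reverses binary digits has discrepancy $O(j)$; see \cite[Section 5]{Co}. For $n\ge2$, take the least $j$ with $2^j\ge n$, and let $\varpi_n\in S_n$ be the order-type of its first $n$ entries. This is the order-type of the first $n$ terms of the van der Corput sequence. By Corollary \ref{restrict}, $D(\varpi_n)\lesssim\log n$, so Theorem \ref{main} has the following consequence.

\begin{cor}\label{vdc}
If $m=o(\sqrt{n/\log n})$, then the order-type of a random subsequence of $\varpi_n$ of length $m$ is within $o(1)$ of uniform in total variation.
\end{cor}

No permutation can do much better. If $m\ge2e\sqrt n$, then the proportion of $S_m$ which occurs in a given $\sigma\in S_n$ is at most
\begin{equation}\label{few}
\binom nm\Big/m!\le(e^2n/m^2)^m\le4^{-m}.
\end{equation}

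We now modify $\varpi_n$ to show that Theorem \ref{main} is optimal. By Schmidt's theorem \cite{Sc}, in the form given in \cite[Section 5]{Co}, every $\sigma\in S_n$ has $D(\sigma)\ge c\log n$. So the next theorem covers every possible order of magnitude of the discrepancy.

\begin{theorem}\label{sharp}
There are absolute constants $C_0,c>0$ with the following property. If $n\ge2$ and $C_0(\log n)/n\le\epsilon\le1$, then there is a $\sigma\in S_n$ with $D(\sigma)\le\epsilon n$ such that, for all $2\le m\le n$:
\begin{enumerate}
\item $\|L_\sigma-1\|_\infty\ge cm^3\epsilon$ if $m^3\epsilon\le1$;
\item $\|L_\sigma-1\|_1\ge c\min(1,m^2\epsilon)$;
\item $\frac12\|L_\sigma-1\|_1\ge1-2\exp(-cm\sqrt\epsilon)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The constant $C_0$ is chosen last. Decreasing $\epsilon$ by a constant factor, we may assume that it is smaller than any absolute constant we need. Let $K=\lceil\epsilon^{-1/2}\rceil$, and divide the square into $K^2$ equal cells. Plot $\varpi_n$ in the square. Within each cell, keep the set of $x$-coordinates and the set of $y$-coordinates of the points, but match them in increasing order. Call the resulting permutation $\sigma$.

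Let $\mu_K$ be the permuton which is uniform on the increasing diagonals of the cells. With $\{\cdot\}$ denoting the fractional part,
$$
(\mu_K-\lambda)([0,x]\times[0,y])=K^{-2}\big(\min(\{Kx\},\{Ky\})-\{Kx\}\{Ky\}\big)\in\big[0,1/(4K^2)\big],
$$
so $\rn{\mu_K-\lambda}\le\epsilon/2$. The number of points in $[0,x]\times[0,y]$ is affected by the rematching only in the cell containing $(x,y)$. There it becomes the smaller of two counts for $\varpi_n$: the points of the cell to the left of $x$, and those below $y$. Each rectangle count for $\varpi_n$ has error $O(\log n)$. Hence
$$
\rn{\mu_\sigma-\mu_K}\le C(\log n)/n\le\eta\epsilon,\qquad 1/n\le\eta\epsilon,
$$
where $\eta=O(1/C_0)$ is as small as we wish. In particular $D(\sigma)\le\epsilon n$.

Write $\mathrm e(t)=e^{2\pi it}$. The measure $\mu_K$ is the weak limit, as $T\to\infty$, of the permutons with the Fej\'er densities
$$
\sum_{j\in\mathbb Z}a_j\,\mathrm e(jK(x-y)),\qquad a_j=(1-|j|/T)_+ .
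$$
The integrands below are bounded and are continuous outside a null set, so we may compute with these densities and pass to the limit. Put $b_m=\int_0^1m(1-t)^{m-1}\mathrm e(Kt)\,dt$. Integrating by parts, and using that $\mathrm e(Kt)$ has integral at most $1/(\pi K)$ in modulus over any interval, we find
\begin{equation}\label{bm}
|b_m|\ge\frac m{2\pi K}\Big(1-\frac{m-1}{\pi K}\Big)\ge\frac m{10K}\ge\frac{m\sqrt\epsilon}{20}\qquad(2\le m\le K).
\end{equation}

\emph{Part 1.} Let $X_1<\dots<X_m$ be uniform order statistics. For a Fej\'er density, the value of $L$ at the identity is
$$
\sum_{j_1,\dots,j_m}a_{j_1}\cdots a_{j_m}\,\big|\E\,\mathrm e\big(K(j_1X_1+\dots+j_mX_m)\big)\big|^2 .
$$
All terms are nonnegative. Keep the zero vector, and the $m-1$ vectors whose only nonzero entries are $-1,1$ in consecutive places. Each spacing $X_{a+1}-X_a$ has density $m(1-t)^{m-1}$, so $L_{\mu_K}(\mathrm{id})\ge1+(m-1)|b_m|^2$. By Lemmas \ref{delete} and \ref{finite}, $L_\sigma(\mathrm{id})$ differs from $L_{\mu_K}(\mathrm{id})$ by $O(\eta m^3\epsilon)$. Now apply (\ref{bm}).

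\emph{Part 2.} Suppose first that $m\ge5$ and $\theta=m^2\epsilon\le c_0$. Let $S(\tau)$ count the $i\in\mathbb Z_m$ with $\tau(i+1)\equiv\tau(i)+1\pmod m$. For $j<m$, any $j$ given indices all have this property in exactly $m(m-j-1)!$ permutations. So for uniform $\tau$ we have $\E(S)_j=m/(m-j)$. In particular $\E S=m/(m-1)$ and $\|S\|_4\lesssim1$.

For two points $(x,y)$ and $(x',y')$, put $s=\{x'-x\}$ and $t=\{y'-y\}$, and define
$$
V(\mu)=m(m-1)\iint\big((1-s)(1-t)\big)^{m-2}\,d\mu\,d\mu .
$$
An ordered pair of sampled points is counted by $S$ exactly when the other $m-2$ points lie in a certain cyclic rectangle of area $(1-s)(1-t)$. Its $\mu_\sigma$-measure is within $\epsilon$ of its area, and both are at most $(1+e^2\epsilon)e^{-s-t}$. By the mean value theorem and (\ref{layer}),
$$
\big|\E[L_{\mu_\sigma}S]-V(\mu_\sigma)\big|\lesssim m^3\epsilon\iint e^{-(m-3)(s+t)}\,d\mu_\sigma\,d\mu_\sigma\le m^3\epsilon\big((m-3)^{-2}+\epsilon\big)\lesssim m\epsilon .
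$$
By (\ref{layer}) again, $|V(\mu_\sigma)-V(\mu_K)|\le2\eta\theta$. For a Fej\'er density,
$$
V=m(m-1)\sum_ja_j^2\Big|\int_0^1(1-t)^{m-2}\mathrm e(jKt)\,dt\Big|^2,
$$
so $V(\mu_K)\ge\E S+|b_{m-1}|^2$. By (\ref{bm}), there is an absolute constant $m_0$ such that $\E[(L_{\mu_\sigma}-1)S]\ge\theta/1000$ when $m\ge m_0$ and $\eta$ is small. H\"older's inequality and Theorem \ref{L2} now give
$$
\theta/1000\le\|L_{\mu_\sigma}-1\|_1^{1/2}\,\|L_{\mu_\sigma}-1\|_2^{1/2}\,\|S\|_4\lesssim\theta^{1/2}\|L_{\mu_\sigma}-1\|_1^{1/2}.
$$
Thus $\|L_{\mu_\sigma}-1\|_1\ge c\theta$, with $c$ independent of $\eta$. Passing to $L_\sigma$ costs at most $m^2/n\le\eta\theta$.

This proves part 2 for $m_0\le m\le m_1:=\lfloor\sqrt{c_0/\epsilon}\rfloor$, and we may assume $m_1\ge m_0$. The quantity $\|L_\sigma-1\|_1$ is nondecreasing in $m$, since deleting a random entry cannot increase total variation distance. This covers $m>m_1$. It also covers $m<m_0$, because for $m=2$ the two norms agree and part 1 applies.

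\emph{Part 3.} The claim is trivial for $m<m_1$ if $c$ is small, so let $m\ge m_1$. By part 2, there are an absolute constant $c_1>0$ and a set $\mathcal T\subset S_{m_1}$, of uniform measure $\alpha$ say, such that a random subsequence of $\sigma$ of length $m_1$ has its order-type in $\mathcal T$ with probability at least $\alpha+3c_1$. If $mm_1>c_1n$, then $m\ge c_1n\sqrt\epsilon\ge2e\sqrt n$ for large $C_0$, and (\ref{few}) applies.

Otherwise, given a pattern of length $m$, choose $h=\lfloor m/m_1\rfloor$ disjoint random sets of $m_1$ positions, and count those whose order-type lies in $\mathcal T$. For a uniform pattern, the count is binomial with parameters $h$ and $\alpha$. For a pattern sampled from $\sigma$, each set succeeds with probability at least $\alpha+3c_1-mm_1/n\ge\alpha+2c_1$, conditionally on the earlier sets. By Hoeffding's inequality, comparing the count with $(\alpha+c_1)h$ distinguishes the two cases with error at most $e^{-2c_1^2h}$ on each side. Since $h\ge m\sqrt\epsilon/2$, part 3 follows.
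\end{proof}

\section{Conclusion}

Theorems \ref{main} and \ref{sharp} determine how long a pattern can be before discrepancy ceases to control it. Among permutations with discrepancy at most $\epsilon n$, where $\epsilon n\ge C_0\log n$, the largest total variation distance from uniform tends to $0$ when $m^2\epsilon\to0$ and to $1$ when $m^2\epsilon\to\infty$. We have not tried to optimize constants. It would be interesting to know whether this largest distance has a limit when $m\to\infty$, $\epsilon n/\log n\to\infty$ and $m^2\epsilon$ tends to a constant, and which permutations approach it.

There is also a gap between the range $m=o(\sqrt{n/\log n})$ of Corollary \ref{vdc} and the obstruction (\ref{few}). By Theorem \ref{sharp}, the bound $D(\varpi_n)=O(\log n)$ alone cannot close it. Are the patterns of $\varpi_n$ equidistributed for all $m=o(\sqrt n)$?

Finally, for permutons the critical length is $\epsilon^{-1/2}$ in $L^2$ and $\epsilon^{-1/3}$ in $L^\infty$. One may ask for the critical length in $L^p$, particularly when $p$ grows with $m$.

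\end{document}
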